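\documentclass[a4paper,11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsfonts,amsthm,amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{remark}{Remark}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\init}{\mathrm{in}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}

\title{The starvation driven fast reaction limit for arbitrary monotone conversion rates and integrable data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brocchieri, Corrias, Dietert and Kim showed that a competition model with fast switching between two diets converges, along a subsequence, to a very weak solution of a triangular cross-diffusion system. They assumed finite initial energy and $C^1$ conversion rates that are Lipschitz and bounded away from zero. We remove these assumptions and obtain a stronger conclusion in every dimension. The rates may be any nondecreasing functions for which the limit system is defined, and the switching species needs only finite initial mass. We prove that the very weak solution is unique, that the whole family converges to it, and that an explicit error bound holds. Under the original assumptions the error is $O(\sqrt\e)$. This order is optimal, even at positive times and for well prepared data.
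\end{abstract}

\section{Introduction}

\subsection{Problem setting}
In the model of \cite{BCDK}, a species of density $u=u_a+u_b$ switches between two resources and competes for the second one with a species of density $v$. On a smooth bounded domain $\Omega\subset\R^N$, $N\ge1$, with outer unit normal $\sigma$, the mesoscopic system is
\begin{equation}\label{meso}
\begin{cases}
\pa_tu_a^\e=d_a\Delta u_a^\e+f_a(u_a^\e)+\e^{-1}Q(u_a^\e,u_b^\e,v^\e),\\
\pa_tu_b^\e=d_b\Delta u_b^\e+f_b(u_b^\e,v^\e)-\e^{-1}Q(u_a^\e,u_b^\e,v^\e),\\
\pa_tv^\e=d_v\Delta v^\e+f_v(u_b^\e,v^\e),
\end{cases}
\end{equation}
with homogeneous Neumann conditions and initial data $u_a^\init,u_b^\init,v^\init$. The reaction terms are
\begin{gather*}
f_a=\eta_au_a\Big(1-\frac{u_a}a\Big),\qquad
f_b=\eta_bu_b\Big(1-\frac{u_b+v}b\Big),\qquad
f_v=\eta_vv\Big(1-\frac{u_b+v}b\Big),\\
Q(u_a,u_b,v)=\phi\Big(\frac{u_b+v}b\Big)u_b-\psi\Big(\frac{u_a}a\Big)u_a,
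\end{gather*}
and the coefficients $d_a,d_b,d_v,\eta_a,\eta_b,\eta_v,a,b$ are positive. As $\e\to0$, one is led to the macroscopic system
\begin{equation}\label{macro}
\begin{cases}
\pa_tu=\Delta(d_au_a+d_bu_b)+f_a(u_a)+f_b(u_b,v),\\
\pa_tv=d_v\Delta v+f_v(u_b,v),
\end{cases}
\end{equation}
with zero flux conditions and data $u^\init=u_a^\init+u_b^\init$, $v^\init$. It is closed by the relations
\begin{equation}\label{NL}
u_a+u_b=u,\qquad Q(u_a,u_b,v)=0.
\end{equation}

The main theorem of \cite{BCDK} states that a subsequence of solutions of \eqref{meso} converges a.e.\ to a very weak solution of \eqref{macro}--\eqref{NL}. Its hypotheses are the following.
\begin{itemize}
\item[(H1)] The rates $\phi,\psi\in C^1([0,\infty))$ are increasing, have bounded derivatives and are bounded below by positive constants.
\item[(H2)] $u_a^\init,u_b^\init\in L^1_+(\Omega)$, $v^\init\in L^\infty_+(\Omega)$, and the following energy is initially finite:
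\begin{equation}\label{old}
\int_\Omega\bigg(\int_0^{u_a}\psi\Big(\frac za\Big)z\,dz+\int_0^{u_b}\phi\Big(\frac{z+v}b\Big)z\,dz\bigg)dx .
\end{equation}
\end{itemize}
Together they imply $u^\init\in L^2(\Omega)$. Uniqueness, stability and regularity of the limit are left open there, and the distance to the limit is not estimated. We shall assume only
\begin{itemize}
\item[(A1)] $\phi,\psi:[0,\infty)\to[0,\infty)$ are nondecreasing, and $\phi(x)+\psi(x)>0$ for $x>0$;
\item[(A2)] $u_a^\init,u_b^\init\in L^1_+(\Omega)$ and $v^\init\in L^\infty_+(\Omega)$.
\end{itemize}
Thus the rates may vanish at the origin, grow arbitrarily fast, or jump at a starvation threshold. At a jump, the value $\phi(x)$ in the definition of $Q$ may be any element of $[\phi(x-),\phi(x+)]$, and likewise for $\psi$. Then $Q(u_a,u_b,v)$ is a compact interval, and $Q=0$ means $0\in Q$.

\begin{remark}
Among nonnegative nondecreasing rates, (A1) is necessary for the macroscopic system to be defined. If $\phi+\psi$ vanishes at some $x>0$, then $Q$ vanishes near the origin and \eqref{NL} does not determine $u_a$ and $u_b$. Moreover, (A2) covers all data for which very weak solutions are defined in \cite{BCDK}.
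\end{remark}

Under (A1) and (A2), we prove that \eqref{macro}--\eqref{NL} has exactly one very weak solution, and we estimate its distance to the solutions of \eqref{meso}.

The closest results obtained since \cite{BCDK} concern regular data. Brocchieri, Desvillettes and Dietert \cite{BDD} construct strong solutions for a class of starvation driven systems and prove their uniqueness for $N\le3$. Brocchieri and Corrias \cite{BC} treat a variant of \eqref{meso} with power law rates, a normalised conversion term, more general competition terms and data in every $W^{2,p}$. They prove uniqueness among bounded solutions. They also obtain an error of order $\e$, plus an initial layer term of order $\sqrt\e$, assuming that $u^\e$ is uniformly bounded, that the limit is smooth and that $d_b/d_a$ is close to $1$. Bouton \cite{Bouton} proves unconditional error estimates for the triangular SKT model with $N\le4$ and $C^{2,\alpha}$ data. For other cross-diffusion systems, uniqueness under boundedness or integrability conditions is studied in \cite{CDJ,Le}.

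Fast reversible reactions between two components are treated in \cite{BH}, and in \cite{Murakawa} for equilibria forming a maximal monotone graph. The latter work uses $L^1$ contraction, which is not available here uniformly in $\e$, since $Q$ depends on $v$.

\subsection{Description of the method}
The proof separates two questions. The first is how far a solution of \eqref{meso} is from the set \eqref{NL}. Energies such as \eqref{old}, see also \cite{DT,BC}, inherit the growth and the roughness of the rates. We use instead an entropy of quadratic growth that depends on the rates only through the set \eqref{NL}. It has the form familiar from hyperbolic relaxation \cite{CLL,Bouchut}, but is written in the skewed variables $u_a+\delta u_b$ and $u_b+\delta u_a$. For a fixed small $\delta$ it is compatible with unequal diffusivities, and its derivative in $v$ vanishes on the set \eqref{NL}.

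The second question is the stability of \eqref{macro} under perturbations of \eqref{NL}. We argue by duality, starting from the $L^2$ estimate of Pierre and Schmitt \cite{PS}. The dual system has unbounded coefficients of size $u$. However, the logistic terms force a scale invariant local $L^2$ bound on every very weak solution, by the test function argument of Baras and Pierre \cite{BP}. A potential estimate of the type of Adams \cite{Adams} then bounds the dual solution in every dimension.

The results are stated in \textit{Section}~\ref{s:main}, and the main theorem is proved in \textit{Section}~\ref{s:proof}. \textit{Section}~\ref{s:opt} deals with optimality and \textit{Section}~\ref{s:disc} with open questions. Solutions of \eqref{meso} are constructed in \textit{Appendix}~\ref{s:app}.

\section{Statement of the main result}\label{s:main}
We write $\Omega_{\tau,T}=(\tau,T)\times\Omega$, $\Omega_T=\Omega_{0,T}$, $d_-=\min(d_a,d_b)$, $d_+=\max(d_a,d_b)$ and $F=f_a+f_b$. The error will be expressed through
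\begin{gather*}
m(x):=\psi\Big(\frac xa\Big)+\phi\Big(\frac xb\Big),\qquad
\lambda_\e:=\inf\big\{\lambda>0:\ \lambda\,m(\sqrt\lambda)\ge\e\big\},\\
\omega(\tau):=\tau+\int_\Omega\min\big\{u^\init,\tau(u^\init)^2\big\}\,dx .
\end{gather*}
By (A1), $m>0$ on $(0,\infty)$, so $0<\lambda_\e\to0$ as $\e\to0$. By (A2), $\omega(\tau)\to0$ as $\tau\to0$. We first solve \eqref{NL}.

\begin{lem}\label{l:NL}
Assume (A1). For $u,v\ge0$, system \eqref{NL} has a unique nonnegative solution $(u_a^*(u,v),u_b^*(u,v))$. Both components are nondecreasing in $u$ and $1$-Lipschitz in each variable. Moreover, the defect
\[
r=r(u_a,u_b,v):=u_b-u_b^*(u_a+u_b,v)
\]
satisfies $|r|\le u_a+u_b$ and, for every $q\in Q(u_a,u_b,v)$,
\begin{equation}\label{coerc}
qr\ge0,\qquad \frac{qr}\e\ge\frac{r^2}{\lambda_\e}-1 .
\end{equation}
\end{lem}

\begin{proof}
The map $s\mapsto Q(u-s,s,v)$ on $[0,u]$ is bounded and has interval values and closed graph. It is nonpositive at $0$ and nonnegative at $u$, so a solution exists.

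Consider two nonnegative triplets with $\tu_a-u_a>x$, $u_b-\tu_b>x$ and $u_b+v>\tu_b+\tv$, where $x>0$. For $q\in Q(u_a,u_b,v)$ and $\tilde q\in Q(\tu_a,\tu_b,\tv)$, monotonicity gives
\begin{equation}\label{mono}
q-\tilde q\ge\phi\Big(\frac xb\Big)(u_b-\tu_b)+\psi\Big(\frac xa\Big)(\tu_a-u_a)>0 .
\end{equation}
Hence they are not both zeros of $Q$. For $v=\tv$, this proves uniqueness and shows that $u_a^*$ and $u_b^*$ cannot move in opposite directions. As their sum is $u$, both are nondecreasing and $1$-Lipschitz in $u$. For $u=\tu$, it excludes $u_b^*(u,v)-u_b^*(u,\tv)>|v-\tv|$.

Comparing $(u_a,u_b,v)$ with $(u_a^*,u_b^*,v)$ in \eqref{mono}, we get $qr\ge m(x)r^2$ for $0<x<|r|$. Thus $qr\ge0$, which proves \eqref{coerc} when $r^2\le\lambda_\e$. Otherwise $qr\ge\e r^2/\lambda$ for all $\lambda\in(\lambda_\e,r^2)$, and we let $\lambda\downarrow\lambda_\e$.
\end{proof}

\begin{defn}\label{d:adm}
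A nonnegative triplet $(u_a,u_b,v)$ is \textbf{admissible}, with data $(u^\init,v^\init)$, if $u:=u_a+u_b\in L^2(\Omega_T)$ and $v\in L^\infty(\Omega_T)$ for all $T>0$, and if
\begin{align}
-\iint u\,\pa_t\xi-\iint(d_au_a+d_bu_b)\Delta\xi&=\int_\Omega u^\init\xi(0)+\iint F\xi,\label{vw1}\\
-\iint v\,\pa_t\xi-d_v\iint v\,\Delta\xi&=\int_\Omega v^\init\xi(0)+\iint f_v\,\xi\label{vw2}
\end{align}
for all $\xi\in C^2_c([0,\infty)\times\bar\Omega)$ with $\nabla\xi\cdot\sigma=0$. A nonnegative pair $(u,v)$ is a \textbf{very weak solution} of \eqref{macro}--\eqref{NL} if $(u_a^*(u,v),u_b^*(u,v),v)$ is admissible.
\end{defn}

This is the notion of very weak solution of \cite{BCDK}. Since the growth of $Q$ is unrestricted, we understand \eqref{meso} in a renormalised sense, following Fischer \cite{Fischer}. By Lemma~\ref{l:basic} below, $\nabla v$ and $\pa_tv$ belong to $L^2(\Omega_{\tau,T})$, $\tau>0$, for every admissible triplet.

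\begin{defn}\label{d:meso}
A \textbf{solution} of \eqref{meso} is an admissible triplet with the following properties.
\begin{itemize}
\item For $i=a,b$, $\nabla u_i\in L^2(\Omega_{\tau,T})$ whenever $0<\tau<T$, and $u_i(t)\to u_i^\init$ in $L^1(\Omega)$ as $t\to0$ outside a null set.
\item There is a measurable $q$, with $q\in Q(u_a,u_b,v)$ a.e., such that for all $\Phi\in C_c^\infty(\R^3)$ and $\xi\in C_c^\infty((0,\infty)\times\bar\Omega)$,
\begin{multline}\label{ren}
-\iint\Phi\,\pa_t\xi+\sum_{i=a,b}d_i\iint\nabla(\xi\Phi_i)\cdot\nabla u_i\\
=\iint\xi\Big(\Phi_af_a+\Phi_bf_b+(\Phi_a-\Phi_b)\frac q\e+\Phi_v\,\pa_tv\Big).
\end{multline}
Here $\Phi$ and its partial derivatives $\Phi_a,\Phi_b,\Phi_v$ are evaluated at $(u_a,u_b,v)$.
\end{itemize}
\end{defn}

By the chain rule, the strong solutions considered in \cite{BCDK} are solutions in this sense.

\begin{thm}\label{t:main}
Let $N\ge1$ and assume (A1) and (A2). The following holds for all $0<\tau<T$.
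\begin{itemize}
\item[(i)] System \eqref{macro}--\eqref{NL} has exactly one very weak solution $(u,v)$. If $(\tu,\tv)$ is the solution for other data satisfying (A2), then
\begin{equation}\label{lip}
\|u-\tu\|_{L^1(\Omega_T)}+\|v-\tv\|_{L^1(\Omega_T)}\le C\big(\|u^\init-\tu^\init\|_{L^1(\Omega)}+\|v^\init-\tv^\init\|_{L^2(\Omega)}\big).
\end{equation}
\item[(ii)] The solution is H\"older continuous on $[\tau,T]\times\bar\Omega$, with $\nabla u\in L^2(\Omega_{\tau,T})$ and $\pa_tv,\nabla^2v\in L^s(\Omega_{\tau,T})$ for all $s<\infty$. If $u^\init\in L^s(\Omega)$ for some $s\in[2,\infty)$, then $\nabla u\in L^2(\Omega_T)$ and $u\in L^\infty(0,T;L^s(\Omega))\cap L^{s+1}(\Omega_T)$.
\item[(iii)] System \eqref{meso} has a solution for every $\e>0$. For any choice of solutions, the error
\[
\err^\e:=|u_a^\e-u_a^*(u,v)|+|u_b^\e-u_b^*(u,v)|+|v^\e-v|
\]
tends to $0$ in $L^2(\Omega_T)$ as $\e\to0$, and
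\begin{equation}\label{rate}
\|\err^\e\|_{L^1(\Omega_T)}\le C\sqrt{\omega(\lambda_\e)},\qquad
\|\err^\e\|_{L^2(\Omega_{\tau,T})}\le C_\tau\sqrt{\omega(\lambda_\e)} .
\end{equation}
If $u^\init\in L^{\max(2,N/2)}(\Omega)$, the second bound also holds for $\tau=0$.
\end{itemize}
The constant $C$ depends only on $\Omega$, $T$, the coefficients, and a bound for the $L^1\times L^\infty$ norms of the data. In particular, it does not depend on $\phi$ and $\psi$. The constant $C_\tau$ may also depend on $\tau$ and $u$, but not on $\e$.
\end{thm}

If $\phi(0)+\psi(0)>0$, then $\lambda_\e\le\e/m(0)$. If $u^\init\in L^2(\Omega)$, then $\omega(\tau)\le\tau(1+\|u^\init\|_{L^2}^2)$. Hence, \emph{under (H1) and (H2), both bounds in \eqref{rate} are $O(\sqrt\e)$}, and $\tau=0$ is allowed for $N\le4$. For $\psi(x)=x^\alpha$ and $\phi(x)=x^\beta$, with any $\alpha,\beta>0$ and $u^\init\in L^2(\Omega)$, the bounds are $O(\e^{1/(2+\min(\alpha,\beta))})$.

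\begin{remark}
Under (H1) and (H2), statement (ii) gives $u\in L^3(\Omega_T)$ in every dimension, whereas the exponent in \cite{BCDK} is $2+2/N$ for $N\ge3$. The bounds on $\pa_tv$ and $\nabla^2v$ are stated there up to $t=0$. This requires more than $v^\init\in L^\infty(\Omega)$, and follows from (ii) by maximal regularity when $v^\init$ lies in the corresponding trace space.
\end{remark}

For constant data with $r\ne0$, the initial layer already produces an error of order $\sqrt\e$ in $L^2(\Omega_T)$. The next result shows that $\sqrt\e$ remains optimal without an initial layer, and that there is no rate valid for all integrable data.

\begin{thm}\label{t:opt}
Let $\varpi$ be a positive function. In each of the following cases, there are $0<\tau<T$ and solutions of \eqref{meso}, strong for $t>0$, such that $u^\e=u_a^\e+u_b^\e$ satisfies
\begin{equation}\label{lower}
\limsup_{\e\to0}\frac{\|u^\e-u\|_{L^1(\Omega_{\tau,T})}}{\varpi(\e)}=+\infty .
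\end{equation}
\begin{itemize}
\item[(i)] $\varpi(\e)=o(\sqrt\e)$, $N\ge1$, $d_a\ne d_b$ and $a=b=1$, for suitable rates satisfying (H1) and suitable nonnegative data in $C^1(\bar\Omega)$ with $Q(u_a^\init,u_b^\init,v^\init)=0$.
\item[(ii)] $\varpi(\e)=o(1)$, $N\ge3$, and all coefficients and both rates equal to $1$, for suitable data satisfying (A2).
\end{itemize}
\end{thm}

\section{Proof of the main Theorem}\label{s:proof}
We may assume $T>2$. Unless stated otherwise, $c,C>0$ have the dependence allowed for $C$ in Theorem~\ref{t:main}. We write $\|\cdot\|_s$ for an $L^s$ norm when the domain is clear. We fix the exponents
\[
k=N+2,\qquad \gamma=\frac{2k}{k+1},\qquad p=4k+2 .
\]

\subsection{Linear estimates}
For $0\le t_0<t_1\le T$, let $\W=\W(t_0,t_1)$ be the space of $\xi\in H^1(t_0,t_1;L^2(\Omega))\cap L^2(t_0,t_1;H^2(\Omega))$ with $\nabla\xi\cdot\sigma=0$ and $\xi(t_1)=0$. Its elements are extended by zero for $t>t_1$. The parabolic Sobolev inequality \cite[Ch.~II, Lemma~3.3]{LSU} gives, uniformly in $t_0$ and $t_1$,
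\begin{equation}\label{sob}
\|\xi\|_s\le C_s\|\xi\|_\W\qquad\text{if }\ 2\le s<\infty\ \text{ and }\ \frac12-\frac1s\le\frac2{N+2}.
\end{equation}
This applies to the conjugate exponent $s=\gamma'$.

Every $\xi\in\W(0,t_1)$ is a valid test function in \eqref{vw2}, and every bounded one is valid in \eqref{vw1}. Indeed, a forward mollification in time followed by the Neumann heat semigroup gives smooth test functions that converge in $\W$ and obey the same $L^\infty$ bound. We consider the equation
\begin{equation}\label{dual0}
-\pa_t\xi-\mu\Delta\xi+V\xi=g,\qquad\xi\in\W(t_0,t_1).
\end{equation}

\begin{lem}\label{l:lin}
Let $\mu:\Omega_{t_0,t_1}\to[d_-,d_+]$ be measurable.
\begin{itemize}
\item[(i)] Every $\xi\in\W$ satisfies $\|\xi\|_\W\le C\|\pa_t\xi+\mu\Delta\xi\|_2$.
\item[(ii)] If $V,g\in L^2$ and $|g|\le V$, then \eqref{dual0} has a solution with $|\xi|\le1$ and $\|\xi\|_\W\le C\|V\|_2$. It is nonnegative if $g\ge0$.
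\item[(iii)] If $\mu$ is smooth, $V$ is bounded, $V\ge-C$ and $g\in L^p$, then the solution of \eqref{dual0} satisfies $\|\xi\|_\infty\le C\|g\|_p$. The constant depends neither on the derivatives of $\mu$ nor on $\sup V$.
\end{itemize}
\end{lem}

Statement (i) is the estimate of \cite{PS}. Statement (iii) is a weak form of Krylov's maximum principle \cite{Krylov}, for which we include a proof with Neumann conditions.

\begin{proof}
(i) Multiply $\pa_t\xi+\mu\Delta\xi$ by $\Delta\xi$ and use $\iint\pa_t\xi\,\Delta\xi=\frac12\|\nabla\xi(t_0)\|_2^2$. This bounds $\Delta\xi$, hence $\pa_t\xi$ and $\xi$, in $L^2$. Elliptic regularity concludes.

(ii) Approximate $\mu$ a.e.\ by smooth functions with values in $[d_-,d_+]$, and truncate $V$ and $g$ at height $n$. The maximum principle gives the pointwise bounds, (i) gives the bound in $\W$, and we pass to the weak limit.

(iii) By comparison we may take $V=0$. It suffices to bound $\xi(t_0)$, and we translate time so that $t_0=0$. For $z_0\in C_c^\infty(\Omega)$, let $z$ solve $\pa_tz=\Delta(\mu z)$ with $\nabla(\mu z)\cdot\sigma=0$ and $z(0)=z_0$. This equation preserves positivity and mass, so $\|z(t)\|_1\le\|z_0\|_1$.

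The function $Z=t^kz$ solves the same equation with source $kt^{k-1}z$ and zero datum. Test it with the solution of \eqref{dual0} for $V=0$ and right hand side $Z$. By (i), \eqref{sob} and H\"older's inequality,
\[
\|Z\|_2\le C\|t^{k-1}z\|_\gamma\le C\|Z\|_2^{1-1/k}\|z\|_1^{1/k}.
\]
Hence $\|Z\|_2\le C\|z_0\|_1$. With $\theta=1/(2k+1)$, we deduce
\[
\|z\|_{p'}\le\|t^kz\|_2^\theta\,\|t^{-1/2}z\|_1^{1-\theta}\le C\|z_0\|_1 .
\]
The claim follows from $\int_\Omega z_0\,\xi(0)=\iint zg$.
\end{proof}

\subsection{A priori estimates}
Set $D_R(t,x)=(t,t+R^2)\times(B_R(x)\cap\Omega)$. There is $R_0\in(0,1]$ such that, for $R\le R_0$ and $x\in\Omega$, one can find a smooth $\chi_R:\bar\Omega\to[0,1]$ with
\[
\chi_R=1\text{ on }B_R(x)\cap\Omega,\quad \chi_R=0\text{ outside }B_{4R}(x),\quad
\nabla\chi_R\cdot\sigma=0,\quad|\nabla^j\chi_R|\le CR^{-j}\ \ (j=1,2).
\]
To see this, take a standard cutoff $g$ between $B_{2R}(x)$ and $B_{3R}(x)$, and let $\pi$ be the nearest point projection on $\pa\Omega$. Then put $\chi_R=g+\vartheta(\operatorname{dist}(\cdot,\pa\Omega)/R)(g\circ\pi-g)$, where the cutoff $\vartheta$ equals $1$ near $0$ and vanishes on $[1,\infty)$.

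\begin{lem}\label{l:basic}
Every admissible triplet satisfies, for $0<\tau<T$,
\begin{gather}
\|v\|_{L^\infty(\Omega_T)}+\|u\|_{L^2(\Omega_T)}+\|\nabla v\|_{L^2(\Omega_T)}+\sqrt\tau\,\|\pa_tv\|_{L^2(\Omega_{\tau,T})}\le C,\label{b1}\\
\|u\|_{L^2(\Omega_\tau)}^2\le C\omega(\tau),\label{b2}\\
\|u\|_{L^2(D_R(t,x))}\le CR^{N/2-1}\qquad\text{for }x\in\Omega,\quad 0<R\le\min(R_0,\sqrt t).\label{b3}
\end{gather}
\end{lem}

\begin{proof}
We have $F\le C-cu^2$. A test function depending only on time in \eqref{vw1} therefore bounds $u$ in $L^2(\Omega_T)$. Since $f_v\in L^2(\Omega_T)$, the function $v$ is the variational solution of the heat equation with source $f_v$. Testing with $(v-K)_+$, where $K=\max(b,\|v^\init\|_\infty)$, gives $v\le K$, and so $\|f_v\|_2\le C$. The energy estimate bounds $\nabla v$. The bound on $\pa_tv$ follows from maximal $L^2$ regularity for the Duhamel term and from $\|\pa_te^{td_v\Delta}v^\init\|_2\le C/t$. This proves \eqref{b1}.

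Write $d_au_a+d_bu_b=\mu u$ with $\mu\in[d_-,d_+]$. Let $\xi\in\W(0,\tau)$ be given by Lemma~\ref{l:lin}(ii) with $V=g=u$. Then $0\le\xi\le1$, $\|\xi(0)\|_2\le C\sqrt\tau\,\|u\|_{L^2(\Omega_\tau)}$, and \eqref{vw1} yields
\[
\iint_{\Omega_\tau}u^2(1-\xi+c\xi)\le C\tau+\int_\Omega u^\init\xi(0)
\le C\omega(\tau)+C\sqrt{\omega(\tau)}\,\|u\|_{L^2(\Omega_\tau)} .
\]
In the last step we used $\xi(0)\le1$ where $u^\init>1/\tau$, and the Cauchy--Schwarz inequality elsewhere. Estimate \eqref{b2} follows.

Finally, let $\chi$ be the product of $\chi_R$ with a time cutoff equal to $1$ on $[t,t+R^2]$ and supported in $(t-R^2,t+2R^2)$. Testing \eqref{vw1} with $\chi^4$ gives
\[
c\iint u^2\chi^4\le CR^{N+2}+CR^{-2}\iint u\chi^2\le CR^{N-2}+\frac c2\iint u^2\chi^4,
\]
which is \eqref{b3}.
\end{proof}

We now construct the entropy. Let $\delta=d_-^2/(8d_+^2)\le1/8$, and set
\[
\ell_a=u_a+\delta u_b,\qquad\ell_b=u_b+\delta u_a,\qquad
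L_i(s,v)=\delta s+(1-\delta)u_i^*(s,v)\quad(i=a,b).
\]
Thus $L_i(u,v)$ is the value of $\ell_i$ on the set \eqref{NL}. By Lemma~\ref{l:NL}, $\delta\le\pa_sL_i\le1$ and $|\pa_vL_i|\le1$. The inverse $U_i(\cdot,v)$ of $L_i(\cdot,v)$ is therefore Lipschitz in both variables, with
\begin{equation}\label{Ui}
U_i(0,v)=0,\qquad1\le\pa_\ell U_i\le\delta^{-1},\qquad|\pa_vU_i|\le\delta^{-1}.
\end{equation}
We define
\begin{equation}\label{H}
H(u_a,u_b,v):=\sum_{i=a,b}\int_0^{\ell_i}U_i(\ell,v)\,d\ell=\sum_{i=a,b}\int_0^\infty\big(\ell_i-L_i(s,v)\big)_+\,ds .
\end{equation}

\begin{lem}\label{l:H}
The function $H$ is locally Lipschitz on $[0,\infty)^3$, and its partial derivatives $H_a,H_b$ are Lipschitz. With $u=u_a+u_b$, the following holds.
\begin{itemize}
\item[(i)] $cu^2\le H\le Cu^2$ and $cu\le H_a,H_b\le Cu$.
\item[(ii)] $H_b-H_a$ has the sign of $r$, $|H_b-H_a|\ge|r|$, and $|H_v|\le C|r|$ a.e.
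\item[(iii)] Almost everywhere, for all $X=(X_a,X_b,X_v)\in\R^3$,
\[
\sum_{i=a,b}d_iX_i\,(DH_i\cdot X)\ge c(X_a^2+X_b^2)-CX_v^2 .
\]
\end{itemize}
\end{lem}

\begin{proof}
Write $U_i$ for $U_i(\ell_i,v)$. Then $H_a=U_a+\delta U_b$ and $H_b=U_b+\delta U_a$, so the regularity and (i) follow from \eqref{Ui}.

We have $\ell_b=L_b(u,v)+(1-\delta)r$ and $\ell_a=L_a(u,v)-(1-\delta)r$. Hence $U_b-u$ and $u-U_a$ have the sign of $r$, and their moduli lie between $(1-\delta)|r|$ and $|r|/\delta$. Since $H_b-H_a=(1-\delta)(U_b-U_a)$ and $2(1-\delta)^2\ge1$, the first two claims of (ii) follow. Next, $L_a+L_b=(1+\delta)s$ does not depend on $v$. The second formula in \eqref{H} thus gives
\[
H_v=-\sum_{i=a,b}\int_0^{U_i}\pa_vL_i(s,v)\,ds=\int_{U_a}^{U_b}\pa_vL_a(s,v)\,ds ,
\]
and so $|H_v|\le2|r|/\delta$.

The left hand side of (iii) is the sum of
\[
\big(\pa_\ell U_a\,(X_a+\delta X_b)+\pa_vU_a\,X_v\big)(d_aX_a+\delta d_bX_b)
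\]
and of the same term with $a$ and $b$ exchanged. By Young's inequality,
\[
(X_a+\delta X_b)(d_aX_a+\delta d_bX_b)\ge\frac{d_-}2X_a^2-\frac{2d_+^2}{d_-}\delta^2X_b^2
=\frac{d_-}2X_a^2-\delta\frac{d_-}4X_b^2 .
\]
After multiplication by $\pa_\ell U_a\in[1,\delta^{-1}]$, this is at least $\frac{d_-}2X_a^2-\frac{d_-}4X_b^2$. The terms without $X_v$ therefore add up to at least $\frac{d_-}4(X_a^2+X_b^2)$. Young's inequality handles the others.
\end{proof}

\begin{lem}\label{l:ent}
Every solution of \eqref{meso}, with defect $r^\e$, satisfies for $0<\tau\le1$
\begin{gather}
\iint_{\Omega_{2\tau,T}}\Big(|\nabla u_a^\e|^2+|\nabla u_b^\e|^2+(u^\e)^3+\frac{(r^\e)^2}{\lambda_\e}\Big)\le C\,\frac{\omega(\tau)+\lambda_\e}\tau,\label{e1}\\
\|r^\e\|_{L^2(\Omega_T)}^2\le C\omega(\lambda_\e).\label{e2}
\end{gather}
\end{lem}

\begin{proof}
We drop the index $\e$. For $\kappa\in(0,1)$, let $H^\kappa$ be the average of $H(\cdot+\kappa Y)$ against a smooth probability density in $Y$ supported in $(0,1)^3$. It is smooth, satisfies Lemma~\ref{l:H}(iii), and obeys $|H_v^\kappa|\le C(|r|+\kappa)$. Moreover $H^\kappa,H_a^\kappa,H_b^\kappa$ converge locally uniformly to $H,H_a,H_b$.

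Let $\chi$ be a smooth cutoff with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. In \eqref{ren}, take $\xi=\xi(t)\ge0$ and a function $\Phi$ equal to $\chi(u/M)H^\kappa$ on $[0,\infty)^2\times[0,K]$, where $M\ge1$. Then
\[
\Phi_a-\Phi_b=\chi(u/M)(H_a^\kappa-H_b^\kappa).
\]
On $\{u\le2M\}$, the function $q$ is bounded, $H^\kappa\le CM^2$ and $|DH^\kappa|\le CM$. Hence the terms containing $\chi'$ or $\chi''$ are bounded by
\[
C\iint_{\{u\ge M\}}\xi\,\big(|\nabla u_a|^2+|\nabla u_b|^2+|\nabla v|^2\big),
\]
except for the reaction term $\xi M^{-1}\chi'(u/M)H^\kappa F$, which is bounded by $C\xi u^3\mathbf 1_{\{M\le u\le2M\}}$.

This last term is also controlled by the gradients. Indeed, test the equation for $u$ with $\xi\,T_M(u)$, where $T_M(u)=\min\{(u-M/2)_+,M/2\}$. This is legitimate for $t>0$, since $u\in L^2(H^1)$, $\pa_tu\in L^2((H^1)')+L^1$, and $T_M$ is bounded and Lipschitz. The primitive of $T_M$ vanishing at $0$ is at most $u^2\mathbf 1_{\{u\ge M/2\}}$. Using $F\le C-cu^2$, we get
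\[
M\iint_{\{u\ge M\}}\xi u^2\le C\iint_{\{u\ge M/2\}}(\xi+|\xi'|)\big(u+u^2+|\nabla u_a|^2+|\nabla u_b|^2\big).
\]
Thus all terms containing derivatives of $\chi$ vanish as $M\to\infty$, uniformly in $\kappa$.

Let $\kappa\to0$. By Lemma~\ref{l:H} and \eqref{coerc},
\[
H_af_a+H_bf_b\le C-cu^3,\qquad(H_b-H_a)\frac q\e\ge\frac{r^2}\lambda-1 .
\]
Letting $M\to\infty$, with Fatou's lemma for the cubic term, we obtain in $\mathcal D'(0,\infty)$
\[
\frac d{dt}\int_\Omega H+c\int_\Omega\Big(|\nabla u_a|^2+|\nabla u_b|^2+u^3+\frac{r^2}\lambda\Big)
\le C\int_\Omega\big(1+|\nabla v|^2+|r||\pa_tv|\big).
\]
By Young's inequality we may replace $|r||\pa_tv|$ by $\lambda|\pa_tv|^2$. By \eqref{b2} and $\omega(2\tau)\le2\omega(\tau)$, there is a Lebesgue point $t_0\in(\tau,2\tau)$ of $\int_\Omega H$ at which $\int_\Omega H\le C\omega(\tau)/\tau$. Integrating from $t_0$ and using \eqref{b1} proves \eqref{e1}.

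If $\lambda\le1$, we take $\tau=\lambda$ and use $|r|\le u$ and \eqref{b2} on $\Omega_{2\lambda}$ to get \eqref{e2}. If $\lambda>1$, then \eqref{e2} follows from \eqref{b1}.
\end{proof}

\subsection{Stability of admissible triplets}
Consider two admissible triplets $(u_a,u_b,v)$ and $(\tu_a,\tu_b,\tv)$, with defects $r$ and $\tilde r$. Put
\[
z=u-\tu,\qquad y=v-\tv,\qquad\varrho=r-\tilde r,\qquad w=1+u+\tu .
\]
Taking difference quotients in Lemma~\ref{l:NL}, we find measurable $\beta\in[0,1]$ and $\theta\in[-1,1]$ such that
\begin{equation}\label{split}
u_a-\tu_a=(1-\beta)z-e,\qquad u_b-\tu_b=\beta z+e,\qquad e:=\theta y+\varrho .
\end{equation}
Define
\[
V_a=\eta_a\Big(\frac{u_a+\tu_a}a-1\Big),\quad
V_b=\eta_b\Big(\frac{u_b+\tu_b+v}b-1\Big),\quad
V_v=\eta_v\Big(\frac{\tu_b+v+\tv}b-1\Big),
\]
together with $\mu=(1-\beta)d_a+\beta d_b$ and $V=(1-\beta)V_a+\beta V_b$. Subtracting the equations gives, in the very weak sense,
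\begin{equation}\label{diff}
\begin{aligned}
\pa_tz&=\Delta\big(\mu z+(d_b-d_a)e\big)-Vz+(V_a-V_b)e-\tfrac{\eta_b}b\tu_by,\\
\pa_ty&=d_v\Delta y-V_vy-\tfrac{\eta_v}bv(\beta z+e).
\end{aligned}
\end{equation}
The dual system, for $\xi,\zeta\in\W(0,T)$, is
\begin{equation}\label{dual}
\begin{aligned}
-\pa_t\xi-\mu\Delta\xi+V\xi&=g_1-B\zeta,\\
-\pa_t\zeta-d_v\Delta\zeta+W\zeta&=g_2+\nu\Delta\xi+E\xi,
\end{aligned}
\end{equation}
where
\[
\nu=(d_b-d_a)\theta,\quad B=\tfrac{\eta_v}bv\beta,\quad W=V_v+\tfrac{\eta_v}bv\theta,\quad E=(V_a-V_b)\theta-\tfrac{\eta_b}b\tu_b .
\]
These coefficients satisfy
\begin{equation}\label{coef}
d_-\le\mu\le d_+,\qquad|\nu|+|B|\le C,\qquad V,W\ge-C,\qquad|V|+|W|+|E|\le Cw .
\end{equation}

\begin{lem}\label{l:dual}
Consider any bounded measurable coefficients satisfying \eqref{coef}, with $\mu$ smooth, and let $|g_1|,|g_2|\le1$. Then \eqref{dual} has a solution, continuous on $[0,T]\times\bar\Omega$, with
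\[
\|\xi\|_{L^\infty(\Omega_T)}+\|\xi\|_\W+\|\zeta\|_{L^2(\Omega_T)}+\|\zeta(0)\|_{L^2(\Omega)}\le C .
\]
The constant depends on the coefficients only through \eqref{coef} and the bounds \eqref{b1}, \eqref{b3} for $w$.
\end{lem}

\begin{proof}
Given $\zeta\in L^p$, solve the first equation for $\xi$, and then the second one for a new $\zeta$. By maximal $L^p$ regularity, this map is a contraction on short time intervals. We thus obtain a solution in $W^{2,1}_p(\Omega_T)\subset C([0,T]\times\bar\Omega)$.

Fix $t_0\in[0,T)$. Set $M=1+\|\zeta\|_{L^p(\Omega_{t_0,T})}$ and $h=|g_2+\nu\Delta\xi+E\xi|$, extended by zero for $t>T$. Lemma~\ref{l:lin}(iii), and then Lemma~\ref{l:lin}(i) with $\|w\|_2\le C$, give on $\Omega_{t_0,T}$
\begin{equation}\label{d1}
\|\xi\|_\infty+\|\xi\|_\W+\|h\|_2\le CM .
\end{equation}

We next localise this estimate. Let $t\in[t_0,T)$, $x\in\Omega$ and $R\le\min(R_0,\sqrt t)$. Let $\chi$ be the cutoff from the proof of \eqref{b3}, and put $D'=(t,t+2R^2)\times B_{4R}(x)$, intersected with $\Omega_T$. Lemma~\ref{l:lin}(i), applied to $\chi^2\xi$ on $\Omega_{t,T}$, yields
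\[
\|\chi^2\Delta\xi\|_2\le C\big(\|V\xi+B\zeta-g_1\|_2+R^{-2}\|\xi\|_2+R^{-1}\|\chi\nabla\xi\|_2\big),
\]
with all norms taken on $D'$. An integration by parts gives
\[
\|\chi\nabla\xi\|_2^2\le\|\xi\|_2\|\chi^2\Delta\xi\|_2+CR^{-2}\|\xi\|_2^2,
\]
so the last term can be absorbed. The set $D'$ is covered by a bounded number of cylinders on which \eqref{b3} holds. By \eqref{d1}, both $\|V\xi\|_2$ and $R^{-2}\|\xi\|_2$ are then at most $CMR^{N/2-1}$. The same holds for $\|B\zeta-g_1\|_2$, by H\"older's inequality and $p\ge(N+2)/2$. Estimating $E\xi$ like $V\xi$, we conclude that
\begin{equation}\label{d2}
\iint_{D_R(t,x)}h\le CR^{N/2+1}\|h\|_{L^2(D_R(t,x))}\le CMR^N .
\end{equation}

Let $\Gamma$ be the Neumann heat kernel of $d_v\Delta$. It has unit mass and, by \cite[Theorem~3.2.9]{Davies},
\begin{equation}\label{gauss}
\Gamma(t,x,x')\le Ct^{-N/2}\exp\big(-c|x-x'|^2/t\big),\qquad0<t\le T .
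\end{equation}
Since $W\ge-C$, comparison gives
\begin{equation}\label{d3}
|\zeta(t,x)|\le C\int_t^T\!\!\int_\Omega\Gamma(t'-t,x,x')\,h(t',x')\,dx'dt' .
\end{equation}
Let $t\ge t_0$. The part of this integral where $t'-t>2R_0^2$ is at most $CM$. For $j\ge0$, put $R_j^2=2^{-j}R_0^2$ and let $I_j(t,x)$ be the part where $R_j^2<t'-t\le2R_j^2$.

This slab is covered by the cylinders $D_{R_j}(t+R_j^2,x_l)$, where $(x_l)$ is a maximal $R_j$-separated subset of $\Omega$. They start at a time at least $R_j^2$, so \eqref{d2} applies to them however small $t$ is. Summing over $l$ with \eqref{gauss}, we get $I_j\le CM$. On the other hand, Fubini's theorem gives $\|I_j\|_1\le R_j^2\|h\|_1\le CMR_j^2$ on $\Omega_{t_0,T}$. Hence $\|I_j\|_{2p}\le CMR_j^{1/p}$, which is summable. Therefore, for every $\kappa>0$,
\[
\|\zeta\|_{L^{2p}(\Omega_{t_0,T})}\le CM\le C\Big(1+\kappa^{\frac1{2p}}\|\zeta\|_{L^{2p}(\Omega_{t_0,T})}+\|\zeta\|_{L^p(\Omega_{t_0+\kappa,T})}\Big),
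\]
where the last term is absent if $t_0+\kappa\ge T$. Fix $\kappa$ so small that the middle term is absorbed. Moving $t_0$ from $T$ to $0$ in steps of length $\kappa$, we find $M\le C$ for $t_0=0$. The lemma follows from \eqref{d1} and \eqref{d3}.
\end{proof}

\begin{prop}\label{p:stab}
Any two admissible triplets satisfy
\[
\|z\|_{L^1(\Omega_T)}+\|y\|_{L^1(\Omega_T)}\le C\big(\|z^\init\|_{L^1(\Omega)}+\|y^\init\|_{L^2(\Omega)}+\|r-\tilde r\|_{L^2(\Omega_T)}\big),
\]
where $z^\init=u^\init-\tu^\init$ and $y^\init=v^\init-\tv^\init$.
\end{prop}

\begin{proof}
Take smooth $\mu_n\in[d_-,d_+]$ converging a.e.\ to $\mu$, and truncate $V,W,E$ at $\pm n$. Let $(\xi_n,\zeta_n)$ be given by Lemma~\ref{l:dual} for these coefficients, with $g_1=\operatorname{sgn}z$ and $g_2=\operatorname{sgn}y$. Testing \eqref{diff} and adding gives
\begin{align*}
\iint\big(|z|+|y|\big)={}&\int_\Omega\big(z^\init\xi_n(0)+y^\init\zeta_n(0)\big)\\
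&+\iint\varrho\Big((d_b-d_a)\Delta\xi_n+(V_a-V_b)\xi_n-\frac{\eta_v}bv\zeta_n\Big)\\
&+\iint z\big((\mu-\mu_n)\Delta\xi_n+(V_n-V)\xi_n\big)
+\iint y\big((E-E_n)\xi_n+(W_n-W)\zeta_n\big).
\end{align*}
The first two lines have the required bound, by Lemma~\ref{l:dual} and $\|V_a-V_b\|_2\le C$. The last line tends to zero. Indeed, $z\in L^2$ and $y\in L^\infty$, while $(\mu-\mu_n)z$, $V_n-V$, $E_n-E$ and $W_n-W$ tend to zero in $L^2$.
\end{proof}

\subsection{End of the proof of the main result}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We identify the limit, then study its regularity, and finally use this regularity to estimate the error in $L^2$.

\medskip\noindent\textit{First step.}
Proposition~\ref{p:stab} with $r=\tilde r=0$ gives \eqref{lip} and uniqueness. Solutions of \eqref{meso} exist by Appendix~\ref{s:app}; choose one for each $\e$. By Proposition~\ref{p:stab}, \eqref{split} and \eqref{e2}, they form a Cauchy family in $L^1(\Omega_T)^3$ as $\e\to0$, for every $T$.

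By \eqref{e1}, the family is bounded in $L^3(\Omega_{2\tau,T})$ as $\e\to0$. By \eqref{b1} and \eqref{b2}, its norm in $L^2(\Omega_{2\tau})$ is small with $\tau$, uniformly in $\e$. Hence it converges in $L^2(\Omega_T)^3$. The reaction terms are quadratic, so the limit is admissible, and its defect vanishes by \eqref{e2}. We have obtained a very weak solution $(u,v)$. Applying Proposition~\ref{p:stab} once more, we get
\begin{equation}\label{L1}
\|\err^\e\|_{L^1(\Omega_T)}\le C\rho,\qquad\rho:=\|r^\e\|_{L^2(\Omega_T)}\le C\sqrt{\omega(\lambda_\e)} .
\end{equation}

\medskip\noindent\textit{Second step.}
Letting $\e\to0$ in \eqref{e1} gives $\nabla u\in L^2$ and $u\in L^3$ on $\Omega_{t_0,T}$ for all $t_0>0$. If $u^\init\in L^2$, then $\omega(\tau)/\tau$ is bounded, and $t_0=0$ is allowed. For these $t_0$ we have $\pa_tu\in L^2((H^1)')+L^{3/2}$. Hence $u\in C([t_0,T];L^2(\Omega))$, and the chain rule used below follows by regularisation.

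Put $P=d_au_a^*(u,v)+d_bu_b^*(u,v)$. By Lemma~\ref{l:NL} and difference quotients,
\begin{equation}\label{gradP}
\pa_{x_l}P=\alpha_l\,\pa_{x_l}u+\beta_l\,\pa_{x_l}v,\qquad d_-\le\alpha_l\le d_+,\quad|\beta_l|\le d_+,
\end{equation}
with measurable $\alpha_l,\beta_l$. Let $s\ge2$ and $L,n\ge1$, and define
\[
A(u)=\Big(\frac{L+u}{1+(L+u)/n}\Big)^{s-2},\qquad J''=A,\quad J(0)=J'(0)=0 .
\]
The function $A$ is bounded and nondecreasing. With constants that may depend on $s$, but not on $n$ or $L$, we have $|A'|+|A''|\le CA/L$ and $cuA\le J'\le uA$. Using \eqref{gradP}, $F\le C-cu^2$ and $f_v\le C$, we compute
\begin{align*}
\frac d{dt}\int_\Omega J(u)&\le\int_\Omega A(u)\Big(-\frac{d_-}2|\nabla u|^2+C_1|\nabla v|^2+Cu-cu^3\Big),\\
\frac d{dt}\int_\Omega A(u)v^2&\le\int_\Omega A(u)\Big(-2d_v|\nabla v|^2+\frac CL\big(|\nabla u|^2+|\nabla v|^2\big)+C\Big).
\end{align*}
Add $C_1/d_v$ times the second line to the first, and fix $L$ so large that the gradient terms are nonpositive. This gives, uniformly in $n$,
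\[
\frac d{dt}\int_\Omega\Big(J(u)+\frac{C_1}{d_v}A(u)v^2\Big)+c\int_\Omega A(u)u^3\le C .
\]
Letting $n\to\infty$, we see that $u(t_0)\in L^s$ implies $u\in L^\infty(t_0,T;L^s)\cap L^{s+1}(\Omega_{t_0,T})$. For $t_0=0$ this is the last claim of (ii).

By induction on $s$, $u\in L^s(\Omega_{\tau,T})$ for all $s<\infty$ and $\tau>0$. Maximal regularity gives the same integrability for $\pa_tv$, $\nabla v$ and $\nabla^2v$. By \eqref{gradP}, $u$ solves the uniformly parabolic equation
\[
\pa_tu-\sum_l\pa_{x_l}(\alpha_l\,\pa_{x_l}u)=\sum_l\pa_{x_l}(\beta_l\,\pa_{x_l}v)+F
\]
with a conormal boundary condition, where $\beta_l\pa_{x_l}v$ and $F$ lie in every $L^s(\Omega_{\tau,T})$. The De Giorgi--Nash--Moser theorem \cite[Ch.~VI]{Lieberman} gives H\"older continuity for $t>0$. This proves (ii).

\medskip\noindent\textit{Third step.}
It suffices to consider $0<\tau\le1$, or $\tau=0$ with $u^\init\in L^{\max(2,N/2)}$. Constants may now depend on $\tau$ and on the limit solution. We use \eqref{diff} with the solution of \eqref{meso} as the first triplet and the limit as the second. Thus $\varrho=r^\e$, and $\tu$ denotes the limit density.

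By the second step, $\tilde w:=1+\tu$ belongs to $L^{s_0}(\Omega_{\tau/2,T})$, where $s_0=\max(3,(N+2)/2)$. Split $\tilde w$ into a bounded function and a function that is small in $L^{s_0}$. Then apply \eqref{sob} with the exponents $\gamma'$ and $2s_0/(s_0-2)$, and use $\|f\|_\gamma\le\|f\|_2^{1-1/k}\|f\|_1^{1/k}$. For $\kappa,h\in(0,1]$, $t_1\in[\tau/2,\tau]$ and $\xi\in\W(t_1,T)$, this gives on $\Omega_{t_1,T}$
\[
\iint(\tilde w+h^{-1})|f||\xi|\le\big(\kappa\|f\|_2+C_\kappa h^{-k}\|f\|_1\big)\|\xi\|_\W .
\]
Set $X(t)=\|z\|_{L^2(\Omega_{t,T})}+\|y\|_{L^2(\Omega_{t,T})}$ and $f=|z|+|y|+|\varrho|$. By \eqref{L1},
\begin{equation}\label{key}
\iint_{\Omega_{t_1,T}}(\tilde w+h^{-1})f|\xi|\le\Lambda\|\xi\|_\W,\qquad\Lambda:=\kappa X(t_1)+C_\kappa h^{-k}\rho ,
\end{equation}
where we may assume $C_\kappa\ge1$.

If $\tau>0$, take $\tau/2\le t_1<t_2\le\tau$ and $h=t_2-t_1$, and let $\chi(t)$ increase linearly from $0$ at $t_1$ to $1$ at $t_2$ and be constant elsewhere. If $\tau=0$, take $t_1=t_2=0$, $h=1$ and $\chi\equiv1$. In both cases no initial terms appear below.

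Let $\zeta\in\W(t_1,T)$ solve $-\pa_t\zeta-d_v\Delta\zeta=\chi y$, so that $\|\zeta\|_\W\le C\|\chi y\|_2$. The source in the equation for $y$ is bounded by $C\tilde wf$. Testing with $\chi\zeta$ and using \eqref{key} gives $\|\chi y\|_2\le C\Lambda$, and hence $\|\chi e\|_2\le C\Lambda$.

In the equation for $z$ we must retain the quadratic absorption, since no bound on $u^\e$ in $L^{s_0}$ is available. By \eqref{split} and $z\ge-\tu$,
\[
V=\vartheta|z|+O(\tilde w+|e|),\qquad\vartheta:=\frac{\eta_a}a(1-\beta)^2+\frac{\eta_b}b\beta^2\in[c,C].
\]
As $|V_a-V_b|\le C(\tilde w+|z|)$, we obtain
\[
\pa_tz=\Delta\big(\mu z+(d_b-d_a)e\big)-\vartheta|z|z+S,\qquad|S|\le C\tilde wf+C|z||e| .
\]
By Lemma~\ref{l:lin}(ii), there is $\xi\in\W(t_1,T)$ with
\[
-\pa_t\xi-\mu\Delta\xi+\vartheta|z|\xi=z,\qquad\|\xi\|_\infty\le C,\qquad\|\xi\|_\W\le CX(t_1).
\]
Testing with $\chi\xi$, we find
\[
\iint\chi z^2=\iint\chi'z\xi+(d_b-d_a)\iint\chi e\,\Delta\xi+\iint\chi S\xi\le C\Lambda X(t_1).
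\]
Here the term $\chi|z||e||\xi|$ is estimated by $\|\xi\|_\infty\|\chi e\|_2X(t_1)$. Consequently $X(t_2)\le C\Lambda+C\sqrt{\Lambda X(t_1)}$. For $\kappa$ small, Young's inequality gives
\[
X(t_2)\le2^{-k-1}X(t_1)+Ch^{-k}\rho .
\]
If $\tau=0$, this yields $X(0)\le C\rho$. If $\tau>0$, set $\tau_j=\frac\tau2(1+2^{-j})$. Then
\[
X(\tau_j)\le2^{-k-1}X(\tau_{j+1})+C2^{jk}\rho .
\]
Since $X$ is bounded, iteration gives $X(\tau)\le C\rho$. With \eqref{split} and \eqref{L1}, this proves the second bound in \eqref{rate}.
\end{proof}

\section{Optimality of the convergence rate}\label{s:opt}
In both examples $v^\init=0$, so that $v^\e=v=0$. Constants may depend on the example, but not on $\e$ or on the indices $j$ and $n$.

\begin{proof}[Proof of Theorem~\ref{t:opt}(i)]
The idea is that $u^\e$ is smooth below the length scale $\sqrt\e$, while $u$ inherits the roughness of the rates.

Choose a decreasing sequence $\e_j\le16^{-j}$ with $\varpi(\e_j)\le16^{-j}\sqrt{\e_j}$, and put $n_j=4^j\e_j^{-1/2}$. Let $\chi_0\in C_c^\infty((\frac12,3))$ be equal to $1$ on $[1,2]$. For $P\ge0$, set
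\[
G(P)=\kappa\chi_0(P)\sum_{j\ge1}\frac{\sin(n_jP)}{2^jn_j},\qquad
u_a(P)=\frac P{d_a+d_b}+d_bG(P),\qquad u_b(P)=\frac P{d_a+d_b}-d_aG(P).
\]
Then $\|G\|_{C^1}\le C\kappa$ and $d_au_a(P)+d_bu_b(P)=P$. For small $\kappa>0$, the maps $u_a$, $u_b$ and $\mathcal U=u_a+u_b$ are increasing $C^1$ diffeomorphisms of $[0,\infty)$. Define
\[
\phi(x)=1+x,\qquad\psi(u_a(P))=\frac{u_b(P)(1+u_b(P))}{u_a(P)},\qquad\psi(0)=1 .
\]
The function $\psi(x)-1-x$ is compactly supported in $(0,\infty)$ and is $O(\kappa)$ in $C^1$. Thus (H1) holds for small $\kappa$, and $P$ parametrises the set \eqref{NL} at $v=0$.

Take a smooth nonconstant $P^\init:\bar\Omega\to(1,2)$ that is constant near $\pa\Omega$, and let $u_i^\init=u_i(P^\init)$. The limit is $u=\mathcal U(P)$, where
\[
\mathcal U'(P)\,\pa_tP=\Delta P+F,\qquad\nabla P\cdot\sigma=0 .
\]
We have $P\in H^1(0,T;L^2)\cap L^2(0,T;H^2)\subset C([0,T];H^1)$. Indeed, replacing $G$ by its partial sums gives classical solutions, uniformly bounded by the maximum principle. Multiplication by $\pa_tP$ bounds them in this space, and their limit is our solution by uniqueness.

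By Theorem~\ref{t:main}(ii), the set $\{1<P<2\}$ is open in $\Omega_T$. By continuity in $H^1$ at $t=0$, the gradient of $P$ does not vanish a.e.\ on this set. After relabelling the coordinates, we can thus find a smooth $\chi\ge0$, compactly supported in this set, with $\chi P_1\not\equiv0$, where $P_1=\pa_{x_1}P$. Choose $\tau>0$ with $\operatorname{supp}\chi\subset\Omega_{\tau,T}$, and take all norms on $\Omega_{\tau,T}$. For $n\ge0$, define
\[
\mathcal J_n(f)=\iint\chi\,\frac{P_1}{1+P_1^2}\cos(nP)\,\pa_{x_1}f .
\]
We integrate by parts in two ways: by removing the derivative from $f$, or by writing $P_1\cos(nP)=n^{-1}\pa_{x_1}\sin(nP)$. Since $\pa_{x_1}P_1\in L^2$, we get for $n\ge1$
\begin{equation}\label{J}
|\mathcal J_n(f)|\le Cn\|f\|_1+C\|f\|_2,\qquad|\mathcal J_n(f)|\le\frac Cn\|f\|_{L^2(\tau,T;H^2)} .
\end{equation}
In particular $\mathcal J_n(P)=O(1/n)$, whereas $\mathcal J_0(P)>0$. On the support of $\chi$,
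\[
\mathcal U'(P)=\frac2{d_a+d_b}+(d_b-d_a)\kappa\sum_{l\ge1}2^{-l}\cos(n_lP).
\]
Since $|n_l-n_j|\ge n_j/2$ for $l\ne j$, the product formula for cosines yields
\begin{equation}\label{res}
\mathcal J_{n_j}(u)=\tfrac12(d_b-d_a)\kappa\,\mathcal J_0(P)\,2^{-j}+O(1/n_j).
\end{equation}

Every large square $[0,M]^2$ is invariant for $(u_a^\e,u_b^\e)$, because $\phi(M)=\psi(M)$ and $f_a,f_b\le0$ at the level $M$. The strong solutions of \eqref{meso} are therefore uniformly bounded, and $|Q|\le C|r^\e|$. By \eqref{e2} and maximal regularity, $\|u^\e\|_{L^2(0,T;H^2)}\le C\e^{-1/2}$ for $\e\le1$. Moreover $\|u^\e-u\|_2\le C\sqrt\e$ by \eqref{rate}. Write $u=(u-u^{\e_j})+u^{\e_j}$ in \eqref{res} and apply \eqref{J}:
\[
c\,2^{-j}\le Cn_j\|u^{\e_j}-u\|_1+C\Big(\sqrt{\e_j}+\frac1{n_j\sqrt{\e_j}}\Big)\le Cn_j\|u^{\e_j}-u\|_1+C4^{-j}.
\]
For large $j$, we obtain $\|u^{\e_j}-u\|_1\ge c\,8^{-j}\sqrt{\e_j}\ge c\,2^j\varpi(\e_j)$, which proves \eqref{lower}.
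\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:opt}(ii)]
Fix $0<\tau<T$ and a ball $B_0\Subset\Omega$. Choose small $\e_j\to0$ with $\varpi(\e_j)\le8^{-j}$, and put $h_j=\e_j^{1/2-1/N}$. Let $E_j\subset\Omega$ be the union of the disjoint balls of radius $\sqrt{\e_j}$ centred at the points of $h_j\mathbb Z^N\cap B_0$. Its measure is comparable to $\e_j$, so $g_j=\e_j^{-1}\mathbf 1_{E_j}$ is bounded in $L^1$.

We have $\|e^{t\Delta}g_j\|_\infty\le\e_j^{-1}$. For $\e_j\le t\le T$, \eqref{gauss} gives $\|e^{t\Delta}g_j\|_\infty\le C(1+h_j^Nt^{-N/2})$. As $N\ge3$ and $h_j^N=\e_j^{N/2-1}$, it follows that $\int_0^T\|e^{t\Delta}g_j\|_\infty\,dt\le C$.

Take $u_a^\init=\sum_j2^{-j}g_j$ and $u_b^\init=0$. The mild solutions of \eqref{meso} and \eqref{macro} are classical for $t>0$ and satisfy $u^\e,u\le e^te^{t\Delta}u^\init$. They are thus bounded in $L^1(0,T;L^\infty(\Omega))$, uniformly in $\e$. The functions $Y=u_a^\e-u_b^\e$ and $Z=u-u^\e$ solve
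\[
\pa_tY=\Delta Y+\Big(1-u^\e-\frac2\e\Big)Y,\qquad
\pa_tZ=\Delta Z+\Big(1-\frac{u+u^\e}2\Big)Z+\frac{Y^2}2,
\]
with $Y(0)=u^\init$ and $Z(0)=0$. By comparison,
\[
Y(t)\ge c\,e^{-2t/\e}e^{t\Delta}u^\init,\qquad\|Z(t)\|_{L^1(\Omega)}\ge c\iint_{\Omega_t}Y^2 .
\]
Comparison with the Dirichlet problem in each ball of $E_j$ gives $e^{t\Delta}g_j\ge c/\e_j$ on the concentric balls of half the radius, for $t\le\e_j$. For $\e=\e_j$, we deduce $\|Z(t)\|_{L^1(\Omega)}\ge c\,4^{-j}$ for all $t\in[\e_j,T]$. This proves \eqref{lower}.
\end{proof}

\section{Concluding remarks and discussion}\label{s:disc}
The rates enter Section~\ref{s:proof} only through Lemma~\ref{l:NL} and the local boundedness of $Q$. The macroscopic description is therefore valid for threshold responses to starvation as well as for gradual ones. When $u^\init\in L^{\max(2,N/2)}(\Omega)$, the third step of the proof and the Lipschitz continuity of $u_b^*$ even show that
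\[
c\,\|r^\e\|_{L^2(\Omega_T)}\le\|\err^\e\|_{L^2(\Omega_T)}\le C\|r^\e\|_{L^2(\Omega_T)},
\]
with constants independent of $\e$. The error is thus comparable to the distance from the set \eqref{NL}. By Theorem~\ref{t:opt}(i), estimates of order $\e$ for well prepared data, such as those of \cite{BC,Bouton} for related models, need more regularity than (H1) provides.

Some questions remain open. We do not know whether $\sqrt{\omega(\lambda_\e)}$ is the best bound for data between $L^1$ and $L^2$, or when both rates vanish at the origin. For $N\ge5$ and $u^\init$ merely in $L^2$, we obtain convergence in $L^2(\Omega_T)$, but the $L^2$ rate only away from $t=0$. Our constants depend on $T$. Finally, we neither use nor claim uniqueness for \eqref{meso} at fixed $\e$ under (A1).

\appendix
\section{Existence for the mesoscopic system}\label{s:app}
We follow the truncation strategy of \cite{Fischer}. Fix $\e>0$, set
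\[
\phi_n(x)=\frac1n+n\int_x^{x+1/n}\min(\phi(x'),n)\,dx',
\]
and define $\psi_n$ in the same way. These rates are bounded, Lipschitz and nondecreasing. They are locally bounded uniformly in $n$, and $\phi_n\ge\min(\phi,1)$, $\psi_n\ge\min(\psi,1)$. In particular, the corresponding numbers $\lambda_\e$ are bounded in $n$.

With these rates and the data $\min(u_i^\init,n)$, $v^\init$, system \eqref{meso} preserves positivity, and its reaction terms have linear upper bounds. It therefore has a global solution $(u_a^n,u_b^n,v^n)$, bounded on each $\Omega_T$ and strong for $t>0$. Denote its conversion term by $q^n$. Lemma~\ref{l:basic} and \eqref{e1} hold uniformly in $n$.

\medskip\noindent\textit{First step: compactness.}
Let $\chi$ be the cutoff from the proof of Lemma~\ref{l:ent}. For $M\in\mathbb N$, put $\Theta(u_a,u_b)=\chi(u/M)u_b$. On $[0,\infty)^2$ we have $|D\Theta|\le C$ and $|D^2\Theta|\le C/M$. The function $w^n=\Theta(u_a^n,u_b^n)$ solves, with zero flux conditions,
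\begin{equation}\label{trunc}
\pa_tw^n=\sum_{i=a,b}\big(d_i\operatorname{div}(\Theta_i\nabla u_i^n)+\Theta_if_i\big)-\chi\Big(\frac{u^n}M\Big)\frac{q^n}\e-\sum_{i=a,b}d_i\nabla\Theta_i\cdot\nabla u_i^n .
\end{equation}
For fixed $M$, the conversion term is bounded uniformly in $n$. The last sum has norm at most $C_{\tau,T}/M$ in $L^1(\Omega_{\tau,T})$.

Thus $u^n$, $v^n$ and $w^n$ are bounded in $L^2(\tau,T;H^1)$, and their time derivatives are bounded in $L^2((H^1)')+L^1$. By the Aubin--Lions lemma and a diagonal argument in $M,\tau,T$, a subsequence of $(u_a^n,u_b^n,v^n)$ converges a.e. By \eqref{b2} and \eqref{e1}, it converges in every $L^2(\Omega_T)^3$. The limit $(u_a,u_b,v)$ is admissible, and its gradient is square integrable away from $t=0$.

Along a further subsequence, $\chi(u^n/M)q^n$ converges weakly-$*$ for every $M$. The limits are consistent, so they equal $\chi(u/M)q$ for one measurable function $q$. At almost every point, all cluster values of $q^n$ lie in the interval $Q(u_a,u_b,v)$. Fatou's lemma then gives $q\in Q(u_a,u_b,v)$ a.e.

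\medskip\noindent\textit{Second step: the equation.}
In the limit, $w=\Theta(u_a,u_b)$ solves \eqref{trunc} with the last sum replaced by a measure of mass at most $C_{\tau,T}/M$ on $[\tau,T]\times\bar\Omega$. Let $\Phi$ and $\xi$ be as in \eqref{ren}, and take $M$ so large that $\Phi=0$ for $u\ge M/2$. Setting $\Psi(w,u,v)=\Phi(u-w,w,v)$ and $Z=(w,u,v)$, we have $\Psi(Z)=\Phi(u_a,u_b,v)$.

Let $S_\kappa$ be a symmetric mollification in time composed with $e^{\kappa\Delta}$. Test the equations for $Z$ with $S_\kappa\big(\xi\,D\Psi(S_\kappa Z)\big)$. The time derivatives give $-\iint\Psi(S_\kappa Z)\,\pa_t\xi$. The test functions are bounded by $\|\xi\|_\infty\|D\Psi\|_\infty$ and converge to $\xi D\Psi(Z)$ in $L^2(H^1)$ as $\kappa\to0$. On $\{u<M\}$ we have $w=u_b$, $\Theta_a=0$ and $\Theta_b=1$. We therefore obtain \eqref{ren} up to an error $O(1/M)$ coming from the measure. Letting $M\to\infty$ proves \eqref{ren}.

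\medskip\noindent\textit{Third step: the initial data.}
For $n\ge l$, let $(\hat u_a,\hat u_b)$ solve the first two approximate equations, with the same $v^n$ and with data $\min(u_i^\init,l)$. The conversion term is nonincreasing in $u_a$ and nondecreasing in $u_b$, and $\pa_{u_i}f_i\le\eta_i$. Multiplying the differences of the equations by $\operatorname{sgn}(u_i^n-\hat u_i)$ and adding gives
\[
\sum_{i=a,b}\|u_i^n(t)-\hat u_i(t)\|_1\le e^{Ct}\sum_{i=a,b}\|(u_i^\init-l)_+\|_1 .
\]
The reaction terms are bounded on $[0,2l]^2\times[0,K]$, uniformly in $n$. Hence there are $t_l,C_l>0$, independent of $n$, such that
\[
\|\hat u_i(t)-e^{td_i\Delta}\min(u_i^\init,l)\|_\infty\le C_lt\qquad\text{for }t\le t_l .
\]
Let $n\to\infty$, then $t\to0$, and finally $l\to\infty$. This shows that $u_i(t)\to u_i^\init$ in $L^1(\Omega)$, so $(u_a,u_b,v)$ is a solution in the sense of Definition~\ref{d:meso}.\qed

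\end{document}
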